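# A short proof of the Mazzeo–Weiss theorem on conic Teichmüller space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzeo and Weiss proved that constant curvature metrics with cone angles less than $2\pi$ form a Banach manifold, on which diffeomorphisms act properly and with finite-dimensional slices. The resulting Teichmüller space is a manifold of dimension $6\gamma-6+3k$. We give a short proof that separates the curvature equation from the group action. The linear theory at a cone point reduces to one estimate for the Cauchy kernel of a cylinder.

## 1. Introduction

**Known results.** Existence and uniqueness of constant curvature cone metrics in a fixed conformal class are due to Heins, McOwen, Troyanov and Luo–Tian [H, Mc, Tr, LT]. Taking this as input, Mazzeo and Weiss [MW] developed the deformation theory in the style of Tromba [Tro]. Theirs is the only proof of the full theorem that I know.

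Parts of the theorem have other treatments. Schumacher and Trapani [ST] use the implicit function theorem to show that hyperbolic cone metrics vary smoothly in holomorphic families. Mazzeo and Zhu [MZ], building on [MW], treat larger angles, without taking the quotient by diffeomorphisms. Geodesic triangulations give finite-dimensional coordinates, as in [Th], but do not give the Banach manifold statements or smooth dependence on the conformal structure.

**What is new.** We give a new proof of Theorems 2, 3, 4 and 6 of [MW] and of their description of the quotient, in the same weighted Hölder spaces. We first show that the constant curvature metrics of area one form a graph over the product
$$\{\text{angles}\}\times\{\text{Beltrami coefficients}\}.$$
The group acts only on the second factor, where a slice can be chosen to vanish near the cone points. This leads to the following replacements.

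| In [MW] | Here |
|---|---|
| Conic pseudodifferential calculus; indicial roots of three operators | One explicit kernel (Lemma 1) |
| Bianchi gauge; regularization of singular transverse-traceless tensors, with cases at angle $\pi$ | A compactly supported complement to the image of $\bar\partial$ (Lemma 2) |
| Eigenvalue bound, with rigidity from Alexandrov geometry | One use of Stokes' theorem, for all signs of curvature (Lemma 4) |
| Regularity theory of conic harmonic maps | Cauchy's estimates (Lemma 6) |

The proof also yields real-analytic dependence on all parameters, and the global product structure that [MW] state in a remark without proof. It corrects an endpoint in their properness statement. Section 7 treats the companion result for cusps.

**Borrowed ideas.** Letting the group act on Beltrami coefficients is the approach of Earle and Eells [EE] for closed surfaces. Lemma 4 is a form of the Lichnerowicz–Matsushima argument; for cone metrics compare [LT] and [XZ]. The Fuchsian equation in Section 6 is classical; see [TZ].

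Apart from the existence and uniqueness theorem, we use only standard facts: interior Schauder estimates, isothermal coordinates, Riemann–Roch, the Lefschetz formula and calculus in Banach spaces. No result proved in [MW] is used.

## 2. Setting and statement

A *marked surface* is a closed connected Riemann surface $X$ of genus $\gamma$ with marked points $\mathfrak p=\{p_1,\dots,p_k\}$, where $k\ge1$ and $2\gamma-2+k>0$. Put $X^*=X\setminus\mathfrak p$.

At each $p_j$ choose a holomorphic coordinate $z=e^\zeta$, $\zeta=t+iy$. The half-cylinder $t<0$ is the $j$th *end*. Fix a smooth conformal metric $h=\lambda|dz|^2$ on $X^*$ that equals $|d\zeta|^2$ on the ends. Let $\tau_j$ be a smooth function equal to $t$ on the $j$th end and to $0$ on the others. Our Laplacian is $\Delta=\operatorname{div}\operatorname{grad}$.

**Function spaces.** Fix $\ell\ge2$, $\delta\in(0,1)$ and $\nu\in(0,1)^k$. Let $C^m_\nu$ be the space of locally $C^{m,\delta}$ functions or tensors whose $(t,y)$-components on the $j$th end lie in $e^{\nu_jt}C^{m,\delta}$. The space $E^m$ allows, in addition, a constant term on each end. For real functions, $E^m=\mathbb R^k\oplus C^m_\nu$ is a Banach algebra.

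**Metrics.** Let $\mathcal M$ be the set of metrics $e^{2\alpha\cdot\tau}q$, where $\nu_j/2<\alpha_j<1$ and $q\in E^\ell$ is a Riemannian metric asymptotic to a positive multiple of $h$ on each end. The cone angles are $2\pi\alpha_j$. Each such metric is uniquely of the form
$$g=e^{2(u+\alpha\cdot\tau)}h_\mu,\qquad h_\mu=\lambda|dz+\mu\,d\bar z|^2,$$
with $u\in E^\ell$ and a Beltrami coefficient $\mu$ in
$$\mathcal B=\{\mu\in C^\ell_\nu:|\mu|<1\}.$$
The change from $q$ to $(u,\mu)$ is given by pointwise analytic formulas. We use $(\alpha,\mu,u)$ as global coordinates on $\mathcal M$.

Let $\mathcal M_{cc}\subset\mathcal M$ consist of the metrics of constant curvature, of any sign. Let $\mathcal M_1\subset\mathcal M_{cc}$ consist of those of area one.

**Diffeomorphisms.** For marked surfaces $X,Y$, let $\mathcal G(X,Y)$ be the set of locally $C^{\ell+1,\delta}$ diffeomorphisms $X^*\to Y^*$ that respect the numbering of the punctures and have the form
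$$\zeta\mapsto\zeta+f,\qquad f\in E^{\ell+1},$$
near each of them. This is a Banach manifold, with charts $V\mapsto(\exp^hV)\circ F$ for small vector fields $V\in E^{\ell+1}$ on $Y^*$.

Put $\mathcal G=\mathcal G(X,X)$. Let $\mathcal G_0$ be the open subgroup of maps isotopic to the identity relative to $\mathfrak p$. A tensor, metric or map is *regular* if it belongs to its space for every order of differentiability.

We use two routine consequences of the chain rule (see [LO]). They hold on the ends because the local estimates are uniform on unit discs and our maps change $t$ by a bounded amount.

* **(P1)** These maps are closed under composition and inversion. Pullback by $F$ is a bounded operator on the spaces above, through order $\ell$ for tensors and $\ell+1$ for functions, uniformly for $F$ in bounded sets. Consequently, right composition with a fixed map is a diffeomorphism, and the group operations are continuous at the identity.
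* **(P2)** If $a$ is regular, then $a\circ F$ depends smoothly on $F$.

Since $F^*\tau_j-\tau_j\in E^\ell$, each $F\in\mathcal G(X,Y)$ induces an analytic diffeomorphism $F^*:\mathcal M(Y)\to\mathcal M(X)$. It preserves $\alpha$ and acts on $\mu$ by
$$F^*\mu=\frac{F_{\bar z}+(\mu\circ F)\,\overline{F_z}}{F_z+(\mu\circ F)\,\overline{F_{\bar z}}}.\tag{1}$$

**Angles.** Put $\chi(\alpha)=2-2\gamma-k+\sum_j\alpha_j$, and define
$$\mathcal A=\{\alpha\in(0,1)^k:\chi(\alpha)<2\min_j\alpha_j\},\qquad \mathcal A_\nu=\{\alpha\in\mathcal A:2\alpha_j>\nu_j\text{ for all }j\}.$$
The sets $\mathcal A_\nu$ exhaust $\mathcal A$ as $\nu\to0$. We assume $\mathcal A_\nu\neq\emptyset$. Some such link between weight and angle is unavoidable, because nonzero curvature contributes a term of order $|z|^{2\alpha_j}$ to $u$.

The following classical result is also quoted and used in [MW].

**Uniformization theorem** [Mc, Tr, LT]. *Let $\alpha\in(0,1)^k$. There is a constant curvature metric $e^{2(u+\alpha\cdot\tau)}h$ of area one, with $u$ smooth on $X^*$ and continuous on $X$, if and only if $\alpha\in\mathcal A$. It is unique.*

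We prove the following.

**Main Theorem.**

**(a)** *The sets $\mathcal M_{cc}$ and $\mathcal M_1$, and their subsets with fixed angles, are real-analytic Banach submanifolds of $\mathcal M$. The maps*
$$\mathcal M_1\to\mathcal A_\nu\times\mathcal B,\quad g\mapsto(\alpha,\mu),$$
$$E^\ell\times\mathcal M_1\to\{g\in\mathcal M:\alpha\in\mathcal A\},\quad(v,g)\mapsto e^{2v}g,$$
*are analytic diffeomorphisms.*

**(b)** *Through every regular $g\in\mathcal M_1$ passes an embedded submanifold $\mathcal S\subset\mathcal M_1$ of dimension $6\gamma-6+3k$ such that $(F,g')\mapsto F^*g'$ is a local diffeomorphism $\mathcal G\times\mathcal S\to\mathcal M_1$. Its restriction to $\mathcal G_0\times\mathcal S$ is an open embedding.*

**(c)** *The group $\mathcal G_0$ acts freely on $\mathcal M$. The group $\mathcal G$ acts properly: if $g_n\to g$ and $F_n^*g_n\to g'$ in $\mathcal M$, then a subsequence of $F_n$ converges to some $F\in\mathcal G$ with $F^*g=g'$. The convergence holds with every Hölder exponent $\delta'<\delta$. It holds with exponent $\delta$ if $g$ is a limit of regular metrics.*

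**(d)** *The quotient $\mathcal M_1/\mathcal G_0$ is a smooth manifold of dimension $6\gamma-6+3k$, with the slices as charts. It is diffeomorphic to $\mathcal A_\nu\times\mathcal T_{\gamma,k}$, where $\mathcal T_{\gamma,k}$ is the usual Teichmüller space. The angle map is the first projection. Letting $\nu\to0$, the full conic Teichmüller space is $\mathcal A\times\mathcal T_{\gamma,k}$.*

**(e)** *If $g$ is polyhomogeneous, so is every metric in $\mathcal S$.*

Here *polyhomogeneous* means regular, with a termwise differentiable asymptotic expansion on each end in terms $e^{at}t^nc(y)$, $\operatorname{Re}a\to\infty$. The proviso on exponents in (c) does not appear in [MW]. It is necessary, as we show at the end of Section 5.

To compare notation with [MW], put $\beta_j=\alpha_j-1$ and $r=|z|^{\alpha_j}/\alpha_j$. Their space $r^\eta\mathcal C_b^{m,\delta}$ is $C^m_\nu$ with $\nu_j=\eta\alpha_j$. They take $\eta$ small, and we allow every $\eta\in(0,1]$. Their dilation and rotation fields are the constant terms in $E^{\ell+1}$. When the angles vary, we measure the error term against the cone with the current angles.

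## 3. Linear theory

**Lemma 1.** *Let $Z=\mathbb C/2\pi i\mathbb Z$, $0<\nu<1$ and $m\ge0$. Then*
$$\partial_{\bar\zeta}:e^{\nu t}C^{m+1,\delta}(Z)\to e^{\nu t}C^{m,\delta}(Z)$$
*is an isomorphism. Hence so are $\partial_\zeta$ and, from order $m+2$ to order $m$, the operator $\Delta=4\partial_\zeta\partial_{\bar\zeta}$.*

*Proof.* The function $\kappa=1/(\pi(1-e^{-\zeta}))$ has a single pole on $Z$, which is simple with residue $1/\pi$. So $\kappa$ is a fundamental solution of $\partial_{\bar\zeta}$. It is $O(1)$ as $t\to+\infty$ and $O(e^t)$ as $t\to-\infty$, so $e^{-\nu t}\kappa\in L^1$. Thus $f=\kappa*a$ solves $f_{\bar\zeta}=a$, and
$$\|e^{-\nu t}f\|_\infty\le\|e^{-\nu t}\kappa\|_{L^1}\|e^{-\nu t}a\|_\infty .$$
Schauder estimates on unit discs give the Hölder bound.

An element of the kernel is a holomorphic function on $\mathbb C^*$ bounded by $C|z|^\nu$. All its Laurent coefficients vanish. ∎

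**Lemma 2.** *On a marked surface, for every $m\ge 0$:*

1. *A bounded function $v$ with $\Delta_hv\in C^m_\nu$ lies in $E^{m+2}$.*
2. *The operator $\Delta_h:E^{m+2}\to C^m_\nu$ is Fredholm of index zero.*
3. *There is a space $S$ of smooth Beltrami differentials with compact support in $X^*$, of complex dimension $3\gamma-3+k$, such that $(V,s)\mapsto\bar\partial V+s$ is an isomorphism $E^{m+1}\oplus S\to C^m_\nu$. Here $V$ is a vector field.*

*Proof.* Let $D$ be $\Delta_h$ or $\bar\partial$, and let $d$ be its order. By Lemma 1 and cutoffs, every $a\in C_\nu^m$ can be written as $Df+a_0$, with $f\in C^{m+d}_\nu$ and $a_0$ compactly supported.

A bounded solution of $Dv=a_0$ is harmonic or holomorphic near each puncture, so it extends across the puncture. It is therefore a constant plus $O(|z|)$, and it lies in $E^{m+d}$. This proves statement 1. It also reduces the other two statements to compactly supported data on the closed surface $X$.

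For $\Delta_h$, the form $\Delta_hv\,dA_h$ is conformally invariant. So the kernel consists of the constants, and $a_0$ is in the image exactly when $\int a_0\,dA_h=0$. This proves statement 2.

For $\bar\partial$, note that $\partial_\zeta=z\partial_z$ is a local frame of $L=T_X(-\mathfrak p)$. Since $\deg L=2-2\gamma-k<0$, we have $H^0(L)=0$. Riemann–Roch then gives $\dim H^1(L)=3\gamma-3+k$. Solving $\bar\partial$ locally shows that every Dolbeault class has a smooth representative vanishing near $\mathfrak p$. Let $S$ be spanned by such representatives of a basis. Each $a_0$ is then uniquely $\bar\partial V+s$, with $V$ a section of $L$ and $s\in S$. ∎

The next lemma lets us move any point of $\mathcal B$ to the origin.

**Lemma 3.** *For every $\mu\in\mathcal B(X)$ there are a marked surface $Y$ and $\Phi\in\mathcal G(X,Y)$ with $\Phi^*0=\mu$. If $\mu$ is regular, so is $\Phi$.*

*Proof.* On $X^*$ use isothermal coordinates for $h_\mu$, which are of class $C^{\ell+1,\delta}$.

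On an end, cut $\mu$ off to the region $t<-T$ and regard it as a function on $Z$. For large $T$, its unweighted $C^{\ell,\delta}$ norm is small. Lemma 1 and a Neumann series then give $f\in e^{\nu_jt}C^{\ell+1,\delta}(Z)$ with
$$f_{\bar\zeta}=\mu\,(1+f_\zeta).\tag{2}$$
Both $f$ and $df$ tend to zero as $t\to-\infty$. So $e^{\zeta+f}$ is an isothermal coordinate, mapping a punctured neighbourhood of $p_j$ onto a punctured neighbourhood of $0$.

These charts define $Y$, and $\Phi$ is the identity map. The last assertion follows from Schauder estimates. ∎

## 4. The curvature equation

The metric $e^{2\varphi}h_\mu$, with $\varphi=u+\alpha\cdot\tau$, has curvature $K$ and area one exactly when
$$N(\alpha,\mu;u,K):=\Big(K_{h_\mu}-\Delta_{h_\mu}\varphi-Ke^{2\varphi},\ \int e^{2\varphi}dA_{h_\mu}-1\Big)=0 .$$

The map $N$ is analytic with values in $C_\nu^{\ell-2}\times\mathbb R$. Indeed, $K_{h_\mu}-\Delta_{h_\mu}\varphi$ is formed from $\mu$, $d\varphi$ and their derivatives by analytic operations in $E^{\ell-2}$, and it tends to zero on the ends. Also, $\alpha\mapsto e^{2\alpha\cdot\tau}\in C^\ell_\nu$ extends holomorphically to the region $2\operatorname{Re}\alpha_j>\nu_j$.

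**Lemma 4.** *Let $g\in\mathcal M$ have $\mu=0$ and constant curvature $K$. If $v\in E^\ell$ is real and $\Delta_gv+2Kv$ is constant, then $v$ is constant.*

*Proof.* By elliptic regularity, $g$ and $v$ are smooth on $X^*$. Write $g=e^{2\phi}|dz|^2$ locally. For a constant $c$,
$$4\phi_{z\bar z}=-Ke^{2\phi},\qquad 4v_{z\bar z}=e^{2\phi}(c-2Kv).$$
Consider the globally defined vector field $V\partial_z$ and quadratic differential $Q\,dz^2$, where
$$V=e^{-2\phi}v_{\bar z},\qquad Q=v_{zz}-2\phi_zv_z .$$
We have $V_{\bar z}=e^{-2\phi}\bar Q$ and
$$Q_{\bar z}=(v_{z\bar zz}-2\phi_zv_{z\bar z})-2\phi_{z\bar z}v_z=-\tfrac K2e^{2\phi}v_z+\tfrac K2e^{2\phi}v_z=0 .$$

Because $0<\alpha_j<1$, we can choose $\nu'_j\in(0,1)$ with $2\alpha_j-1<\nu'_j<2\alpha_j$. Then
$$\Delta_hv=e^{2\varphi}(c-2Kv)\in C^0_{\nu'},$$
so Lemma 2(1) applies with weight $\nu'$. Near $p_j$ it gives $v_z=O(|z|^{\nu_j'-1})$ and $v_{zz}=O(|z|^{\nu_j'-2})$. Since $\phi_z=O(|z|^{-1})$, we obtain
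$$Q=O(|z|^{\nu'_j-2}),\qquad V=O(|z|^{\nu'_j+1-2\alpha_j})=o(1).$$

Thus $Q$ has at most simple poles, and $\oint_{|z|=\epsilon}QV\,dz\to0$ as $\epsilon\to0$. Stokes' theorem applied to
$$d(QV\,dz)=e^{-2\phi}|Q|^2\,d\bar z\wedge dz$$
shows that $Q=0$. So $V\partial_z$ is a holomorphic vector field on $X$ that vanishes at $k>2-2\gamma$ points. It is therefore zero, and $v$ is constant. ∎

**Proof of (a).** Let $\alpha\in\mathcal A_\nu$, and let $g=e^{2\varphi}h$ be given by the uniformization theorem. On the ends,
$$\Delta_hu=-Ke^{2\alpha\cdot\tau}e^{2u}.$$
Since $u$ is bounded, interior estimates bound all its derivatives. So $\Delta_hu\in C^m_\nu$ for every $m$, and $u$ is regular by Lemma 2(1).

By Lemma 3, it follows that for every $(\alpha,\mu)\in\mathcal A_\nu\times\mathcal B$ there is exactly one metric $g_{\alpha,\mu}\in\mathcal M_1$ with these coordinates, and that $\mathcal M_1$ has no other elements. Uniqueness gives
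$$F^*g_{\alpha,\mu}=g_{\alpha,F^*\mu}.\tag{3}$$

We claim that the conformal factor $u(\alpha,\mu)$ of $g_{\alpha,\mu}$ is analytic. By (3) and Lemma 3, it suffices to check this near $\mu=0$. At $g=g_{\alpha,0}$, the derivative of $N$ in $(u,K)$ is
$$(v,c)\mapsto\Big(-\Delta_hv-e^{2\varphi}(2Kv+c),\ 2\int v\,dA_g\Big).$$

Multiplication by $e^{2\varphi}$ is compact from $E^\ell$ to $C^{\ell-2}_\nu$, because there is room in both differentiability and decay. The derivative is thus a compact perturbation of $(v,c)\mapsto(-\Delta_hv,0)$. It has index zero by Lemma 2(2).

If $(v,c)$ is in its kernel, then $v$ is constant by Lemma 4. The second component gives $v=0$, and then $c=0$. So the derivative is invertible. The analytic implicit function theorem and uniqueness prove the claim.

Now $(\alpha,\mu,v)$, with $v=u-u(\alpha,\mu)$, are analytic coordinates on the open set $\{\alpha\in\mathcal A\}\subset\mathcal M$. In these coordinates $\mathcal M_1=\{v=0\}$ and $\mathcal M_{cc}=\{v\text{ constant}\}$. All of (a) follows. ∎

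## 5. The group action

By (a) and (3), it remains to understand the action on $\mathcal B$. For a marked surface $Y$, let $S_\epsilon\subset\mathcal B(Y)$ be a small ball about $0$ in the space $S$ of Lemma 2.

**Lemma 5.** *For small $\epsilon$, the map*
$$\Psi:\mathcal G(X,Y)\times S_\epsilon\to\mathcal B(X),\qquad \Psi(F,s)=F^*s,$$
*is a local diffeomorphism.*

*Proof.* The map is smooth by (1) and (P2). For $X=Y$, formula (1) shows that its derivative at $(\mathrm{id},0)$ is $(V,s)\mapsto\bar\partial V+s$. This is invertible by Lemma 2(3). So the derivative is invertible at $(\mathrm{id},s)$ for small $s$. The identity $\Psi(AF,s)=F^*\Psi(A,s)$ transfers this to every $(F,s)$. ∎

**Lemma 6.** *Let $F_n\in\mathcal G(X,Y)$. Suppose that $\mu_n\to0$ in $\mathcal B(Y)$ and $F_n^*\mu_n\to0$ in $\mathcal B(X)$. Then a subsequence of $F_n$ converges in $\mathcal G(X,Y)$ to a biholomorphism.*

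*Proof.* By Lemma 5, write $\mu_n=A_n^*s_n$ and $F_n^*\mu_n=B_n^*s_n'$. Here $A_n$ and $B_n$ tend to the identity, and $s_n,s_n'$ tend to zero in the spaces $S$ of $Y$ and $X$. Put
$$H_n=A_nF_nB_n^{-1},\qquad\text{so that}\qquad H_n^*s_n=s_n' .$$

Fix $\alpha\in\mathcal A_\nu$. By (3), $H_n$ is an isometry from $g_{\alpha,s_n'}$ to $g_{\alpha,s_n}$. By (a), these metrics converge to the metrics $g_{\alpha,0}$ of $X$ and $Y$, for every $\ell$. So $H_n$ is $(1+o(1))$-bi-Lipschitz for the limit metrics. By Arzelà–Ascoli, a subsequence converges uniformly to an isometry $H:X\to Y$ preserving the marked points.

An isometry $F$ between metrics with Christoffel symbols $\Gamma'$ and $\Gamma$ satisfies
$$\partial_a\partial_bF^c=\Gamma'^{\,d}_{ab}\,\partial_dF^c-(\Gamma^c_{de}\circ F)\,\partial_aF^d\,\partial_bF^e.\tag{4}$$
This bounds all derivatives of $H_n$ on compact subsets of $X^*$. Hence $H_n\to H$ smoothly there, and $H$ is biholomorphic.

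The coefficients $s_n$ and $s_n'$ vanish on fixed neighbourhoods of the marked points. So the $H_n$ are holomorphic on a fixed disc about each $p_j$. On a smaller disc, the holomorphic functions $\log(H_n/H)$ tend uniformly to zero. By Cauchy's estimates they tend to zero in $E^{\ell+1}$. Thus $H_n\to H$ in $\mathcal G(X,Y)$.

Identify $Y$ with $X$ by $H$. Then $F_n=A_n^{-1}H_nB_n$ tends to the identity by (P1). ∎

**Lemma 7.** *The group $\mathcal G_0$ acts freely on $\mathcal B$. For small $\epsilon$, the map $\Psi:\mathcal G_0(Y)\times S_\epsilon\to\mathcal B(Y)$ is an open embedding.*

*Proof.* Suppose $F\in\mathcal G_0$ fixes $\mu$. By Lemma 3 we may assume $\mu=0$, so $F$ is holomorphic on the closed surface. If $F\neq\mathrm{id}$, its fixed points are isolated and have positive index. The Lefschetz formula then gives $k\le2-2\gamma$, a contradiction.

Suppose $\Psi$ fails to be injective for every $\epsilon$. Then there are $F_n\in\mathcal G_0\setminus\{\mathrm{id}\}$ and $s_n,s_n'\to0$ with $F_n^*s_n=s_n'$. By Lemma 6, a subsequence of $F_n$ converges to a biholomorphism. Nearby maps are isotopic, so the limit lies in $\mathcal G_0$ and is the identity. Now $\Psi(F_n,s_n)=\Psi(\mathrm{id},s_n')$ contradicts the local injectivity in Lemma 5. ∎

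**Proof of (b).** Let $\mu$ be the Beltrami coefficient of $g$, and take a regular $\Phi:X\to Y$ from Lemma 3. Put
$$\mathcal S=\{\Phi^*g_{\alpha,s}:\alpha\in\mathcal A_\nu,\ s\in S_\epsilon\}.$$
By (a), this is an embedded submanifold through $g$, of dimension
$$k+2(3\gamma-3+k)=6\gamma-6+3k.$$
By (3), the action map is, in coordinates,
$$(F,\alpha,s)\mapsto\big(\alpha,\Psi(\Phi F,s)\big).$$
The map $F\mapsto\Phi F$ is a diffeomorphism by (P2). Lemmas 5 and 7 now give (b). ∎

**Proof of (c).** Freeness follows from Lemma 7.

For properness, take $\Phi$ and $\Phi'$ from Lemma 3 for $g$ and $g'$, and apply Lemma 6 to $\Phi F_n\Phi'^{-1}$. Along a subsequence, $\Phi F_n\to\Phi F$ in $\mathcal G(X,Y)$ for some $F\in\mathcal G$.

It remains to remove $\Phi$. The maps $F_n=\Phi^{-1}(\Phi F_n)$ are bounded in $E^{\ell+1}$ by (P1). They converge to $F$ in the corresponding weighted supremum norm, by the mean value theorem. Interpolation gives convergence with every exponent $\delta'<\delta$. In particular, $F^*g=g'$ and $dF_n\to dF$ in $E^{\ell-1}$.

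Let $\Gamma_n,\Gamma$ be the Christoffel symbols of $g_n,g$. If $g$ is regular, then $\Gamma_n\circ F_n\to\Gamma\circ F$ in $E^{\ell-1}$, by (P1) and (P2). The uniform bound in (P1) extends this to limits of regular metrics. For such $g$, equation (4) shows that the second derivatives of $F_n$ converge in $E^{\ell-1}$. So $F_n\to F$ in $\mathcal G$. ∎

**Proof of (d).** Let $\mu=\Phi^*0$ be any point of $\mathcal B$. By Lemma 7, the map $(A,s)\mapsto\Phi^*A^*s$ is a diffeomorphism of $\mathcal G_0(Y)\times S_\epsilon$ onto a neighbourhood of $\mu$. The $\mathcal G_0$-orbits in this neighbourhood are the level sets of $s$. So $s$ descends to a chart on $\mathcal B/\mathcal G_0$.

A transition map is the smooth function $s'$ of another chart, evaluated on the smooth family $\Phi^*s$. It is therefore smooth. The quotient is Hausdorff by (c), since nearby maps are isotopic.

Every marking $X\to Y$ is isotopic to a smooth diffeomorphism that is holomorphic near $\mathfrak p$. So every orbit contains a smooth, compactly supported $\mu$. Such coefficients are regular and form a separable set. Hence the slices of (b) cover the quotient, and the quotient is second countable.

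The same fact shows that $\mu\mapsto[\Phi:X\to Y]$ identifies $\mathcal B/\mathcal G_0$ with $\mathcal T_{\gamma,k}$. Our charts are the usual ones, given by Beltrami differentials representing a basis of $H^1(T_Y(-\mathfrak p))$; see [N]. Finally, (a) and (3) give
$$\mathcal M_1/\mathcal G_0=\mathcal A_\nu\times(\mathcal B/\mathcal G_0).$$
The charts do not depend on $\ell$, $\delta$ or $\nu$, so we may let $\nu\to0$. ∎

In particular, $\mathcal B\to\mathcal T_{\gamma,k}$ is a fibre bundle with convex total space and simply connected base. Its fibre $\mathcal G_0$ is therefore connected, so $\mathcal G_0$ is the identity component of $\mathcal G$.

**The proviso in (c) is necessary.** Let $g_0\in\mathcal M_1$ be regular. In a small chart of $X^*$, let $P\in\mathcal G$ be the map
$$(x_1,x_2)\mapsto(x_1+|x_1|^{\ell+1+\delta},\,x_2).$$
Let $T_n\to\mathrm{id}$ be smooth diffeomorphisms, supported in a fixed compact set, that translate this chart by $(1/n,0)$. Put $g=(P^{-1})^*g_0$ and $F_n=PT_nP^{-1}$.

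Then $F_n^*g=(P^{-1})^*T_n^*g_0\to g$, and $F_n\to\mathrm{id}$ pointwise. Convergence of a subsequence in $\mathcal G$ would imply $PT_n\to P$ in $C^{\ell+1,\delta}$ along it. But by scaling, the top Hölder seminorm of $PT_n-P$ is bounded below.

## 6. Polyhomogeneity

**Proof of (e).** We first work on $Y$. Since $s$ vanishes near $p_j$, we have $g_{\alpha,s}=e^{2\phi}|dz|^2$ there, with $\phi=(\alpha_j-1)\log|z|+u$. The curvature equation shows that $R=\phi_{zz}-\phi_z^2$ is holomorphic for $z\ne0$. Since $u\in E^\ell$,
$$R=\frac{1-\alpha_j^2}{4z^2}+O(|z|^{\nu_j-2}).$$
So the equation $w''+Rw=0$ has a regular singular point at $0$, with exponents differing by $\alpha_j\notin\mathbb Z$. It has solutions $w_\pm=z^{(1\pm\alpha_j)/2}a_\pm(z)$, with $a_\pm$ holomorphic and $a_\pm(0)=1$.

The real function $\psi=e^{-\phi}$ satisfies $\psi_{zz}+R\psi=0$. So it is locally a combination of $w_\pm$ with antiholomorphic coefficients. It also satisfies the conjugate equation, so it is a Hermitian form in $w_\pm$ with constant coefficients.

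Continuation around $0$ multiplies $w_+\bar w_-$ by $e^{2\pi i\alpha_j}\ne1$, so the mixed terms vanish. Hence
$$g_{\alpha,s}=\frac{|z|^{2\alpha_j-2}\,|dz|^2}{\big(c_-|a_-|^2+c_+|z|^{2\alpha_j}|a_+|^2\big)^2},\qquad c_->0 .$$
This has a convergent polyhomogeneous expansion.

To return to $X$, we substitute $z=e^{\zeta+f}$, where $f$ solves (2). So it suffices to show that $f$ is polyhomogeneous when $\mu$ is. In what follows, $O$-bounds include all derivatives.

Suppose $f$ has an expansion up to $O(e^{bt})$. This holds for $b=\nu_j$. By (2), $f_{\bar\zeta}$ has an expansion up to $O(e^{b't})$, where we choose a non-integer $b'\in[b+\nu_j/2,\,b+\nu_j]$.

Each term $e^{at}t^nc(y)$ is the $\partial_{\bar\zeta}$-derivative of a finite sum of such terms with the same $a$, as one sees from the Fourier series of $c$. The remainder is the $\partial_{\bar\zeta}$-derivative of a function that is $O(e^{b't})$, by Lemma 1 conjugated by an integer power of $e^\zeta$.

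Subtracting these primitives from $f$ leaves a bounded holomorphic function of $e^\zeta$, which has a Taylor series. So we may replace $b$ by $b'$, and induction finishes the proof. ∎

This completes the proof of the Main Theorem.

## 7. Cusps

Mazzeo and Weiss also give an analogue for complete hyperbolic metrics of finite area. Our method gives such an analogue too, in the following spaces, which differ from those of their Section 7.

Let $\rho>0$ be smooth and equal to $|t|$ near the punctures, and fix $0<\sigma<1$. Put $W^m=\rho^{-\sigma}C^{m,\delta}$, with Hölder norms taken on unit balls in the universal cover of $(X^*,\rho^{-2}h)$. Consider the metrics
$$g=e^{2u}\rho^{-2}h_\mu,\qquad u\in W^\ell,\quad \mu\in\mathcal B .$$

We have $\rho^nC^m_\nu\subset W^m$ for all $n$, and $\log(\rho\circ F/\rho)\in W^\ell$ for $F\in\mathcal G(X,Y)$. So our maps preserve this class of metrics, and $(u,\mu)\mapsto K_g+1\in W^{\ell-2}$ is analytic.

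Each conformal class contains exactly one complete hyperbolic metric. Near a puncture it equals $|d\zeta|^2/t^2$ in a suitable holomorphic coordinate. By Lemma 3 it belongs to our class.

At this metric, with $\mu=0$, the $u$-derivative of $K_g$ is $2-\Delta_g$. On the ends,
$$(2-\Delta_g)\rho^{-\sigma}=(2-\sigma-\sigma^2+o(1))\,\rho^{-\sigma}.$$
For small $\epsilon$, the function $b=\min(\rho^{-\sigma},\epsilon)$ therefore satisfies $(2-\Delta_g)b\ge cb$ weakly, with $c>0$.

Solving Dirichlet problems on an exhaustion, with $b$ as a barrier, and applying Schauder estimates shows that $2-\Delta_g:W^\ell\to W^{\ell-2}$ is onto. It is injective by the maximum principle.

As in Section 4, the hyperbolic metrics thus form an equivariant analytic graph over $\mathcal B$. This gives (a), with $W^\ell$ in place of $E^\ell$ and a point in place of $\mathcal A_\nu$. Statements (b)–(d) for hyperbolic metrics follow from the action on $\mathcal B$ in Section 5, with dimension $6\gamma-6+2k$.
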